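\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent 0cm
\parskip 1ex

\title{$D$-optimal designs for any number of dose response curves with common location and scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a drug is tested under several dosing regimens, the dose response curves are often modeled with a shared location and a shared scale parameter. Feller et al.\ (2017) found the best minimally supported designs for two such curves. For the Emax model they also gave conditions under which these designs are locally $D$-optimal among all designs.

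We treat the Emax, linear-in-log and exponential model with any number $M$ of groups and arbitrary variances and dose ranges. The $D$-optimal design is essentially unique and needs at most $2M+1$ support points. We give a necessary and sufficient condition for it to be minimally supported, in which case it is explicit. Otherwise it is obtained from a concave maximization in two variables, whatever the value of $M$. We also prove that the explicit minimally supported design always has $D$-efficiency at least $\{4M^M/(M+1)^{M+1}\}^{1/(M+2)}>0.828$. In the linear-in-log model this bound is sharp for every $M$.
\end{abstract}

\section{Introduction}\label{sec1}

A Phase II trial has to establish how the effect of a compound depends on its dose. This is often done by fitting a nonlinear regression model [see \citet{bretz2005}], and the precision of the fit depends strongly on the doses given to the patients [see \citet{dette2008}]. For a single curve the design problem is well understood. There are general bounds on the number of doses required [see \citet{yang2010}, \citet{detmel2011} or \citet{yangstuf2012}], uniqueness results [see \citet{hu2015}] and explicit solutions for the standard models [see \citet{dette2010}].

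Many trials also compare regimens, for example weekly and monthly administration. The placebo response and the largest attainable effect may then be the same in all groups, while the potency differs. With Emax curves this leads to the mean responses
\[
\vartheta_1+\vartheta_2\,\frac{d}{\theta_i+d},\qquad i=1,\dots,M .
\]
Every group carries information on $\vartheta_1$ and $\vartheta_2$, so the groups cannot be planned separately.

Design theory for such models was initiated by \citet{feller2017}, whose results we cite by their numbers in the arXiv version. For the Emax, linear-in-log and exponential model they solved the $D$-optimal design problem when only the location is shared. With a shared location and scale they obtained the following partial results.
\begin{itemize}
\item At most $2M+1$ support points are needed in the first two models, and at most $3M$ in the exponential model (their Corollary 3.3).
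\item For $M=2$, with each $\theta_i$ inside the dose range, the best four-point designs are explicit (their Theorems 4.6--4.8).
\item Under the same restrictions, and in the Emax model only, certain inequalities imply that these designs are optimal among all designs. In one of three cases the inequality is also shown to be necessary (their Theorem 4.9).
\end{itemize}
\citet{schorning2017} extended the second result to Bayesian $D$-optimality, again for two groups, and examined the loss caused by a minimal support in a numerical study. We know of no work that determines the optimal design when it is not minimally supported, or that gives a sharp bound for this loss.

The present paper answers both questions, for all three models and every $M$. Section \ref{sec2} introduces the notation. In Section \ref{sec3} we describe the support of the $D$-optimal design, prove its uniqueness and lower the bound $3M$ to the sharp value $2M+1$. Section \ref{sec4} contains the main results. Theorem \ref{thm:iff} decides exactly when a minimally supported design is optimal, Theorem \ref{thm:all} characterizes the optimal design in all cases, and Theorem \ref{thm:eff} shows that an explicit design with $M+2$ points is always more than $82.8\%$ efficient. In Section \ref{sec5} we return to the clinical example of \citet{feller2017}. The proofs are collected in Section \ref{sec6}.

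Optimality is always understood locally, that is, for given parameter values [see \citet{chernoff1953}]. Bayesian and maximin criteria are not treated here.

\section{Models with common location and scale}\label{sec2}

There are $M\ge2$ groups. The observations are independent and normally distributed. In group $i$ they have variance $\sigma_i^2>0$ and mean
\begin{equation}\label{model}
\vartheta_1+\vartheta_2 f(d/\theta_i),\qquad d\in[0,d^{(i)}_{\max}],
\end{equation}
where $\vartheta_2\neq0$, $\theta_i>0$ and $f$ is one of the functions in Table \ref{tab1}. The mean has $m=M+2$ parameters. Doses in group $i$ are measured on the scale
\[
x=d/\theta_i\in[0,y_i],\qquad y_i=d^{(i)}_{\max}/\theta_i>0,
\]
and a dose $x>0$ is called \emph{active}. We put $\sigma_0=\min_i\sigma_i$, $g(x)=xf'(x)$ and $F(x)=(1,f(x))^T$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|cccc|}
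\hline
model & $f(x)$ & $g(x)$ & $z(y)$ & $x^\star(y)$\\ \hline
Emax & $\frac{x}{1+x}$ & $\frac{x}{(1+x)^2}$ & $\min(1,y)$ & $\frac{y}{y+2}$\\
linear-in-log & $\log(1+x)$ & $\frac{x}{1+x}$ & $y$ & $\frac{1+y}{y}\log(1+y)-1$\\
exponential & $\exp(x)-1$ & $x\exp(x)$ & $y$ & $\frac{y}{1-\exp(-y)}-1$\\ \hline
\end{tabular}
\caption{\it The three dose response models.}\label{tab1}
\end{table}

In the table, $z(y)$ is the unique maximizer of $g$ on $[0,y]$. The last column is due to \citet{dette2010}, who showed that for a single curve the design with equal weights at $0$, $x^\star(y)$ and $y$ is $D$-optimal among all designs on $[0,y]$. We write $z_i=z(y_i)$ and $x_i^\star=x^\star(y_i)$.

A design $\xi=(\xi_1,\dots,\xi_M,\mu)$ consists of probability measures $\xi_i$ on $[0,y_i]$ and a probability measure $\mu$ on the groups. It is convenient to work with the measures $\omega_i=m\,\mu(\{i\})\,\xi_i$, whose total mass is $m$. Thus a support point of \emph{mass} $p$ receives the fraction $p/m$ of all patients. Up to a rescaling of the coordinates that does not depend on $\xi$, the information matrix is
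\[
J(\xi)=\sum_{i=1}^M\int h_ih_i^T\,d\omega_i,\qquad
h_i(x)=\sigma_i^{-1}\big(1,f(x),0,\dots,0,g(x),0,\dots,0\big)^T,
\]
with $g(x)$ in position $i+2$. A design is $D$-optimal if it maximizes $\det J(\xi)$. Such designs exist by compactness, and they all have the same nonsingular matrix $J$.

If $J(\xi)$ is nonsingular, every group has an active dose, and we can define
\[
D_i=\frac1{\sigma_i^2}\int g^2d\omega_i,\qquad
c_i=\frac{\int gF\,d\omega_i}{\int g^2d\omega_i},\qquad
C_i=\frac1{\sigma_i^2}\int(F-gc_i)(F-gc_i)^Td\omega_i .
\]
The Schur complement $C=\sum_iC_i$ is the information matrix for $(\vartheta_1,\vartheta_2)$. Write $\|w\|_N^2=w^TNw$. After block inversion of $J$, the equivalence theorem of \citet{kw1960} reads as follows [see also Theorem 4.1 of \citet{feller2017}]. It holds for $M=1$ as well.

\begin{lemma}\label{lem:equiv}
Let $J(\xi)$ be nonsingular and $N=C^{-1}$. Then $\det J(\xi)=\det C\prod_iD_i$, and $\xi$ is $D$-optimal if and only if
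\begin{equation}\label{equiv}
K_i(x):=\|F(x)-g(x)c_i\|_N^2+g(x)^2/D_i\le\sigma_i^2\qquad(0\le x\le y_i,\ i=1,\dots,M).
\end{equation}
In this case equality holds on the support of $\omega_i$.
\end{lemma}

Two doses in the same group inform about the common parameters through the vector
\[
v(a,b)=g(b)F(a)-g(a)F(b).
\]
Indeed, Lagrange's identity gives
\begin{equation}\label{lagrange}
D_iC_i=\frac1{2\sigma_i^4}\iint v(a,b)v(a,b)^T\,d\omega_i(a)\,d\omega_i(b).
\end{equation}
Let $e=(1,0)^T$. A placebo mass $p$ in group $i$ does not affect $D_i$ and $c_i$, and it adds $p\sigma_i^{-2}ee^T$ to $C_i$. We complete $e$ to a basis by $\tilde e=(-1,-1)^T$ in the Emax model, $\tilde e=(0,-1)^T$ in the linear-in-log model and $\tilde e=(0,1)^T$ in the exponential model. Then $|\det(e,\tilde e)|=1$, and we define $B$ and $\Delta$ by
\[
v(a,b)=B(a,b)\,e+\Delta(a,b)\,\tilde e .
\]
In the Emax model
\begin{equation}\label{emaxB}
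B(a,b)=\frac{b-a}{(1+a)^2(1+b)^2},\qquad \Delta=ab\,B,\qquad g(b)-g(a)=(1-ab)B ,
\end{equation}
and in the other two models $B(a,b)=g(b)-g(a)$. The ratio $f/g$ is strictly increasing in the first two models and strictly decreasing in the third. Hence, for $0\le a<b$,
\begin{equation}\label{signs}
0<B(a,b)\le g(b),\qquad \Delta(a,b)=|g(b)f(a)-g(a)f(b)|,
\end{equation}
and $\Delta(a,b)=0$ only if $a=0$. For a single curve, unit masses at $0,a,b$ give the determinant $\sigma^{-6}\Delta(a,b)^2$. The result of \citet{dette2010} therefore implies
\begin{equation}\label{Dmax}
\Delta(a,b)\le\Delta(x^\star(y),y)\qquad(0\le a<b\le y).
\end{equation}

\section{The support of $D$-optimal designs}\label{sec3}

Our first result shows that each group follows one of only two patterns.

\begin{theorem}\label{thm:supp}
In each of the three models, a $D$-optimal design $\xi^\star$ has the following properties.
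\begin{itemize}
\item[(1)] Group $i$ has either the single active dose $z_i$, with mass $1$, or exactly two active doses $a_i$ and $y_i$, where $0<a_i<y_i$. At least one group has two active doses.
\item[(2)] Placebo is used only in groups with $\sigma_i=\sigma_0$. Its total mass $p_0$ satisfies $\frac12<p_0\le1$, and $(C^{-1})_{11}=\sigma_0^2$.
\item[(3)] The design is unique, except that $p_0$ may be divided arbitrarily among the groups with $\sigma_i=\sigma_0$.
\item[(4)] If placebo is assigned to one group, $\xi^\star$ has at most $2M+1$ support points. It has exactly $2M+1$ if $y_1=\dots=y_M$ and $\sigma_1=\dots=\sigma_M$.
\end{itemize}
\end{theorem}

\citet{feller2017} showed that placebo can be moved to a group of smallest variance, and they proved the bound $2M+1$ for the Emax and linear-in-log model. Their bounds rest on the Loewner ordering and so apply to other criteria as well. For $D$-optimality, Theorem \ref{thm:supp} replaces their bound $3M$ in the exponential model by $2M+1$. In particular, the six-point designs left open in their Lemma 4.5 are never needed. In view of (3) we speak of \emph{the} $D$-optimal design.

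\section{$D$-optimal designs}\label{sec4}

\subsection{Minimally supported designs}

A design is minimally supported if it has $m$ support points in total. Define
\[
G_i=\frac{g(z_i)^2}{\sigma_i^2},\qquad
\Lambda_i=\frac{\Delta(x_i^\star,y_i)^2}{\sigma_i^2\,g(z_i)^2},\qquad
\Lambda=\max_i\Lambda_i,
\]
and fix a group $k$ with $\Lambda_k=\Lambda$. Let $\xi^\circ$ be the design that assigns the fraction $1/m$ of the patients to each of the following points:
\begin{itemize}
\item placebo, in one group of smallest variance;
\item the doses $x_k^\star$ and $y_k$ in group $k$;
\item the dose $z_i$ in each group $i\ne k$.
\end{itemize}

\begin{theorem}\label{thm:min}
The design $\xi^\circ$ maximizes $\det J$ among the minimally supported designs, and
\begin{equation}\label{detmin}
\det J(\xi^\circ)=\sigma_0^{-2}\Lambda\prod_{i=1}^MG_i .
\end{equation}
\end{theorem}

For $M=2$ this gives the designs of \citet{feller2017}, which also correspond to one-point priors in \citet{schorning2017}. In the Emax model, with $t_i=1/y_i=\theta_i/d^{(i)}_{\max}$,
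\[
\sigma_i^2\Lambda_i=(1+t_i)^{-6}\quad(t_i\le1),\qquad
\sigma_i^2\Lambda_i=\{4t_i(1+t_i)\}^{-2}\quad(t_i\ge1).
\]

\subsection{Optimality among all designs}

Whether a group needs a second active dose depends on a threshold for its variance. For a positive definite $2\times2$ matrix $N$ and $z=z(y)$ let
\begin{equation}\label{T}
T(y,N)=\sup_{x\in[0,y],\ x\ne z}\ \frac{\|v(x,z)\|_N^2}{g(z)^2-g(x)^2}.
\end{equation}

\begin{lemma}\label{lem:T}
For every positive definite $N$, the function $y\mapsto T(y,N)$ is nondecreasing.
\end{lemma}

Put
\[
\tau=\frac{B(x_k^\star,y_k)}{\Delta(x_k^\star,y_k)},\qquad
S=\frac{g(x_k^\star)^2+g(y_k)^2}{\Delta(x_k^\star,y_k)^2},
\]
and define the matrix $N^\circ$ by
\begin{equation}\label{Ncirc}
\|\beta e+\alpha\tilde e\|^2_{N^\circ}=\sigma_0^2(\beta-\tau\alpha)^2+\sigma_k^2S\alpha^2\qquad(\alpha,\beta\in\R).
\end{equation}

\begin{theorem}\label{thm:iff}
In each of the three models the following statements are equivalent.
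\begin{itemize}
\item[(a)] Some minimally supported design is $D$-optimal among all designs.
\item[(b)] The design $\xi^\circ$ is $D$-optimal among all designs.
\item[(c)] $\sigma_i^2\ge T(y_i,N^\circ)$ for every $i\neq k$.
\end{itemize}
\end{theorem}

Each threshold in (c) is the supremum of an elementary function of one variable. In the Emax model the condition becomes algebraic.

\begin{corollary}\label{cor:emax}
In the Emax model $\tau=t_k(1+2t_k)$ and $S=(1+t_k)^2(1+4t_k+20t_k^2)$. The design $\xi^\circ$ is $D$-optimal if and only if every group $i\ne k$ with $t_i\le1$ satisfies
\begin{equation}\label{cond1}
\sigma_i^2(1+6t_i+t_i^2)\ \ge\ \sigma_0^2(t_i-\tau)^2+\sigma_k^2S,
\end{equation}
and every group $i\neq k$ with $t_i>1$ satisfies, for $0\le x\le y_i$, the cubic inequality
\begin{equation}\label{cond2}
\sigma_i^2(1-xy_i)\{y_i(1+x)^2+x(1+y_i)^2\}\ \ge\ (y_i-x)\{\sigma_0^2(1-\tau xy_i)^2+\sigma_k^2Sx^2y_i^2\}.
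\end{equation}
\end{corollary}

The corollary strengthens Theorem 4.9 of \citet{feller2017} even in the setting of that theorem, where $M=2$ and $t_1<t_2<1$. Let $r=\sigma_1^2/\sigma_2^2$. For $r\le1$, condition \eqref{cond1} is
\[
(6+2r\tau)t_2+(1-r)t_2^2\ \ge\ r(\tau^2+S)-1 .
\]
Their first condition is this inequality without the term $(1-r)t_2^2$, and it is not necessary. For example, it fails for $t_1=\frac12$, $t_2=\frac34$, $r=\frac13$, whereas \eqref{cond1} holds. Their third condition omits the analogous term, and their second coincides with \eqref{cond1}.

We now turn to the general case, in which (c) may fail. Let $\mathcal N$ be the set of positive definite $2\times2$ matrices with $N_{11}=\sigma_0^2$, which is a convex set of dimension two. For $0<a\le y_i$ and $0\le\pi\le1$ put
\[
\psi_i(a,\pi;N)=\sigma_i^2\Big\{\frac{\pi}{g(a)^2}+\frac{1-\pi}{g(y_i)^2}\Big\}
-\pi(1-\pi)\frac{\|v(a,y_i)\|_N^2}{g(a)^2g(y_i)^2},
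\]
and define
\[
E_i(N)=\inf_{a,\pi}\psi_i(a,\pi;N),\qquad
\Psi(N)=\log\det N+\sum_{i=1}^M\log E_i(N),
\]
with $\Psi(N)=-\infty$ if some $E_i(N)\le0$.

\begin{theorem}\label{thm:all}
In each of the three models, $\Psi$ is concave and has a unique maximizer $N^\star$ in $\mathcal N$. Moreover $\Psi(N^\star)=-\log\det J(\xi^\star)$, and the $D$-optimal design $\xi^\star$ is given as follows.
\begin{itemize}
\item[(1)] If $\sigma_i^2\ge T(y_i,N^\star)$, group $i$ has the single active dose $z_i$, with mass $1$.
\item[(2)] If $\sigma_i^2<T(y_i,N^\star)$, then $\psi_i(\cdot,\cdot\,;N^\star)$ has a unique minimizer $(a_i,\pi_i)$. Group $i$ has the active doses $a_i$ and $y_i$, with masses
\[
p_i=\frac{\sigma_i^2\,\pi_i}{E_i(N^\star)\,g(a_i)^2},\qquad
q_i=\frac{\sigma_i^2(1-\pi_i)}{E_i(N^\star)\,g(y_i)^2}.
\]
\item[(3)] The remaining mass is assigned to placebo in the groups of smallest variance.
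\end{itemize}
\end{theorem}

Theorem \ref{thm:all} combines Theorem \ref{thm:supp} with the classical duality between $D$-optimal designs and minimal ellipsoids [see \citet{silvey1973}]. It does not give a closed form. It does show that the groups interact only through the two numbers $N^\star_{12}$ and $N^\star_{22}$. Since $\psi_i$ is quadratic in $\pi$, each $E_i$ requires a search in one variable only. By Lemma \ref{lem:T}, if group $i$ has two active doses, then so does every group $j$ with $y_j\ge y_i$ and $\sigma_j\le\sigma_i$.

\subsection{Efficiency of minimally supported designs}

An experimenter may prefer $\xi^\circ$ even when it is not optimal, because it is explicit and has the fewest arms. The price is measured by
\[
R=\frac{\det J(\xi^\star)}{\det J(\xi^\circ)},\qquad \mathrm{Eff}(\xi^\circ)=R^{-1/m}.
\]
In any regression model with $m$ parameters, the Cauchy--Binet formula gives $R\le m^m/m!$ for the best minimally supported design [see, for example, \citet{nikolov2015}]. This guarantees an efficiency of $55\%$ for $M=2$ and of about $37\%$ for large $M$. In the present models the loss is much smaller.

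\begin{theorem}\label{thm:eff}~
\begin{itemize}
\item[(1)] In each of the three models, for all parameters, variances and dose ranges,
\[
R\le R_M:=\frac{(M+1)^{M+1}}{4M^M}.
\]
In particular, $\mathrm{Eff}(\xi^\circ)\ge R_5^{-1/7}=0.828\ldots$ for every $M$.
\item[(2)] In the linear-in-log model the supremum of $R$ equals $R_M$, for every $M$.
\item[(3)] In the Emax model we also have $R\le8$, and the supremum of $R$ tends to $8$ as $M\to\infty$.
\end{itemize}
\end{theorem}

For $M=2,\dots,6$ the efficiencies guaranteed by (1) are $0.877$, $0.841$, $0.830$, $0.828$ and $0.830$, rounded down. They tend to $1$ as $M\to\infty$. We do not claim that (1) is sharp within the Emax or the exponential model.

\section{Application to a dose-finding study}\label{sec5}

\citet{feller2017} describe a trial with a monthly regimen on the dose range $[0,1000]$ and a weekly regimen on $[0,400]$. Their best guess is the Emax model with $\theta_1=13.82$ and $\theta_2=10.46$, so that $t_1=0.01382$ and $t_2=0.02615$. Corollary \ref{cor:emax} settles all variance ratios $r=\sigma_1^2/\sigma_2^2$. The cut-off values below are rounded.
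\begin{itemize}
\item If $r\le1.063$, the $D$-optimal design has equal weights at placebo, the monthly doses $13.45$ and $1000$, and the weekly dose $10.46$.
\item If $r\ge1.087$, it has equal weights at placebo, the monthly dose $13.82$, and the weekly doses $9.94$ and $400$.
\item In between, no four-point design is optimal. By Theorem \ref{thm:supp} the optimal design uses placebo, both maximal doses and one interior dose of each regimen.
\end{itemize}

Now suppose that a third regimen is added and that all variances are equal. If $y_3=d^{(3)}_{\max}/\theta_3\le67.9$, it is optimal to add the single dose $\theta_3$ to the first design above and to use the weights $1/5$. If $y_3\ge76.8$, the new regimen takes the role of group $k$, and the other two are studied only at the active doses $13.82$ and $10.46$. Between these values more than five points are required, but by Theorem \ref{thm:eff} the five-point design $\xi^\circ$ remains at least $84.1\%$ efficient.

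\begin{small}
\begin{thebibliography}{99}
\bibitem[Bretz et al.(2005)]{bretz2005}
Bretz, F., Pinheiro, J. C. and Branson, M. (2005). Combining multiple comparisons and modeling techniques in dose-response studies. \emph{Biometrics}, 61, 738--748.
\bibitem[Chernoff(1953)]{chernoff1953}
Chernoff, H. (1953). Locally optimal designs for estimating parameters. \emph{Ann. Math. Statist.}, 24, 586--602.
\bibitem[Dette et al.(2008)]{dette2008}
Dette, H., Bretz, F., Pepelyshev, A. and Pinheiro, J. (2008). Optimal designs for dose-finding studies. \emph{J. Amer. Statist. Assoc.}, 103, 1225--1237.
\bibitem[Dette et al.(2010)]{dette2010}
Dette, H., Kiss, C., Bevanda, M. and Bretz, F. (2010). Optimal designs for the emax, log-linear and exponential models. \emph{Biometrika}, 97, 513--518.
\bibitem[Dette and Melas(2011)]{detmel2011}
Dette, H. and Melas, V. B. (2011). A note on the de la Garza phenomenon for locally optimal designs. \emph{Ann. Statist.}, 39, 1266--1281.
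\bibitem[Feller et al.(2017)]{feller2017}
Feller, C., Schorning, K., Dette, H., Bermann, G. and Bornkamp, B. (2017). Optimal designs for dose response curves with common parameters. \emph{Ann. Statist.}, 45, 2102--2132. arXiv:1603.04500.
\bibitem[Hu et al.(2015)]{hu2015}
Hu, L., Yang, M. and Stufken, J. (2015). Saturated locally optimal designs under differentiable optimality criteria. \emph{Ann. Statist.}, 43, 30--56.
\bibitem[Karlin and Studden(1966)]{karlin1966}
Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Wiley, New York.
\bibitem[Kiefer and Wolfowitz(1960)]{kw1960}
Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.}, 12, 363--366.
\bibitem[Nikolov(2015)]{nikolov2015}
Nikolov, A. (2015). Randomized rounding for the largest simplex problem. In \emph{Proc. 47th ACM Symposium on Theory of Computing}, 861--870.
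\bibitem[Schorning and Konstantinou(2017)]{schorning2017}
Schorning, K. and Konstantinou, M. (2017). Bayesian optimal designs for dose-response curves with common parameters. arXiv:1711.05704.
\bibitem[Silvey and Titterington(1973)]{silvey1973}
Silvey, S. D. and Titterington, D. M. (1973). A geometric approach to optimal design theory. \emph{Biometrika}, 60, 21--32.
\bibitem[Yang(2010)]{yang2010}
Yang, M. (2010). On the de la Garza phenomenon. \emph{Ann. Statist.}, 38, 2499--2524.
\bibitem[Yang and Stufken(2012)]{yangstuf2012}
Yang, M. and Stufken, J. (2012). Identifying locally optimal designs for nonlinear models: A simple extension with profound consequences. \emph{Ann. Statist.}, 40, 1665--1681.
\end{thebibliography}
\end{small}

\section{Appendix: technical details}\label{sec6}

For a given matrix $N$ we write $V(\zeta)=\|e+\zeta\tilde e\|_N^2$. This quadratic polynomial determines $N$, and $V(0)=N_{11}$.

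\subsection{The support}

{\bf Proof of Theorem \ref{thm:supp}:} All quantities refer to $\xi^\star$, and $N=C^{-1}$. We call $x\in[0,y_i]$ a \emph{contact point} of group $i$ if $K_i(x)=\sigma_i^2$.

\emph{Step 1: each group has at most one contact point in $(0,y_i)$.}
Substitute $s=f(x)$ in the Emax and linear-in-log model and $s=x$ in the exponential model. The pair $(f,g)$ becomes
\[
\big(s,\ s(1-s)\big),\qquad\big(s,\ 1-\exp(-s)\big),\qquad\big(\exp(s)-1,\ s\exp(s)\big),
\]
respectively, and $K_i$ extends to a function $K(s)$ on $\R$. It is a positive definite quadratic form in $(1,f,g)$, so $K(s)\to\infty$ as $s\to\infty$. The derivative $K'$ is a cubic polynomial in the Emax model. In the other two models it is a nontrivial linear combination of
\begin{gather*}
1,\quad s,\quad \exp(-s),\quad s\exp(-s),\quad \exp(-2s),\\
\text{or of}\qquad \exp(s),\quad s\exp(s),\quad \exp(2s),\quad s\exp(2s),\quad s^2\exp(2s).
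\end{gather*}
Both are Chebyshev systems on $\R$ [see \citet{karlin1966}], so $K'$ has at most four real zeros.

There is an $s_0<0$ with $K(s_0)>K(0)$. In the first two models this holds because $K(s)\to\infty$ as $s\to-\infty$. In the exponential model the two coordinates of $v(a,b)$ have a nonnegative product by \eqref{signs}. Thus \eqref{lagrange} gives $C_{12}\ge0$, that is, $N_{12}\le0$, and
\[
\lim_{s\to-\infty}K(s)=N_{11}-2N_{12}+N_{22}>N_{11}=K(0).
\]
Suppose that $0<s_1<s_2$ correspond to interior contact points. They are local maxima of equal height, so $K'$ vanishes at $s_1$, at $s_2$ and between them. Since $K(s_0)>K(0)$ and $K(s_1)\ge K(0)$, it also vanishes in $(s_0,s_1)$. Since $s_2$ is a local maximum and $K\to\infty$, it vanishes in $(s_2,\infty)$ as well. This gives five zeros, a contradiction.

\emph{Step 2: the active doses and uniqueness.}
By Step 1 a group has at most two active doses, and if it has two, one of them is $y_i$. Suppose it has a single active dose $a$ with mass $p$. Then $C_i$ does not depend on $a$, and $D_i=pg(a)^2/\sigma_i^2$. Optimality forces $a=z_i$, and $K_i(z_i)=\sigma_i^2/p$ gives $p=1$. The set $I$ of groups with two active doses is not empty, because otherwise $C$ would be a multiple of $ee^T$. This proves (1).

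As $K_i(0)=N_{11}\le\sigma_0^2$ for all $i$, placebo can occur only in groups with $\sigma_i=\sigma_0$. Its division among these groups does not affect $J$. The matrix $J$ is the same for all optimal designs. It determines the contact points and the integrals $\int g^2d\omega_i$ and $\int gf\,d\omega_i$. Since $f/g$ is injective, these integrals determine the masses at the (at most two) active contact points. This proves (3).

If all groups have the same $y_i$ and $\sigma_i$, permuting them preserves optimality. By (3) they then have the same active doses, so all of them belong to $I$. Hence (4) follows once we know that $p_0>0$.

\emph{Step 3: the placebo mass.}
Put $\zeta_0=0$ and $\zeta_i=\Delta(a_i,y_i)/B(a_i,y_i)>0$ for $i\in I$. By \eqref{lagrange},
\[
C=\sum_{i\in I\cup\{0\}}\kappa_i(e+\zeta_i\tilde e)(e+\zeta_i\tilde e)^T,
\]
where $\kappa_0=p_0/\sigma_0^2$ and $\kappa_i>0$ for $i\in I$. This is the information matrix of a straight line regression. With $\kappa=\sum\kappa_i$ and $\bar\zeta=\sum\kappa_i\zeta_i/\kappa>0$ we therefore have
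\begin{equation}\label{Vline}
V(\zeta)=\frac1\kappa+\frac{(\zeta-\bar\zeta)^2}{\sum\kappa_i(\zeta_i-\bar\zeta)^2}.
\end{equation}
We claim that
\begin{equation}\label{claim}
\zeta_i>2\bar\zeta\qquad(i\in I).
\end{equation}
Given the claim, $\kappa\bar\zeta>2\bar\zeta(\kappa-\kappa_0)$, so $\kappa_0>\kappa/2$. Thus placebo is a support point and $V(0)=N_{11}=\sigma_0^2$. It follows that $p_0=\kappa_0V(0)\ge\kappa_0/\kappa>1/2$. Also $p_0=\kappa_0e^TC^{-1}e\le1$, because $C\ge\kappa_0ee^T$. This gives (2).

To prove \eqref{claim}, fix $i\in I$ and write $a=a_i$, $y=y_i$. Consider first the linear-in-log and the exponential model. In the Euclidean norm $(\|w-\gamma c_i\|_N^2+\gamma^2/D_i)^{1/2}$ of $(w,\gamma)\in\R^2\times\R$, both $(F(a),g(a))$ and $(F(y),g(y))$ have length $\sigma_i$. Moreover,
\[
g(y)\,(F(a),g(a))=(v(a,y),0)+g(a)\,(F(y),g(y)),
\]
and the two summands are linearly independent. The strict triangle inequality gives $\|v(a,y)\|_N>\sigma_i\{g(y)-g(a)\}=\sigma_iB(a,y)$. Hence $V(\zeta_i)>\sigma_i^2\ge V(0)$, and \eqref{claim} follows from \eqref{Vline}.

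In the Emax model $\zeta_i=ay$ and $F(x)/g(x)=x^{-1}e-x\tilde e+(2,1)^T$. Let $\chi_1>0$ and $\chi_2\ge a$ be the means of $1/x$ and $x$ under the probability measure proportional to $g^2d\omega_i$. Then
\[
(1+x)^2\{F(x)-g(x)c_i\}=(1-\chi_1x)\,e-(x^2-\chi_2x)\,\tilde e .
\]
Write $V(\zeta)=n_0-2n_1\zeta+n_2\zeta^2$, so that $n_1=n_2\bar\zeta>0$. The polynomial
\begin{align*}
P(x)&=(1+x)^4\{\sigma_i^2-K_i(x)\}\\
&=\sigma_i^2(1+x)^4-n_0(1-\chi_1x)^2-2n_1(1-\chi_1x)(x^2-\chi_2x)-n_2(x^2-\chi_2x)^2-x^2/D_i
\end{align*}
has a double zero at $a$ and a zero at $y$, and $P(0)\ge0$. Consequently
\[
P(x)=(x-a)^2(y-x)\{(n_2-\sigma_i^2)x+n_3\}\qquad\text{with } n_3\ge0 .
\]
Computing $P'(0)$ from both expressions yields
\[
2n_1a<4\sigma_i^2+2n_0\chi_1+2n_1\chi_2=(n_2-\sigma_i^2)a^2y-n_3(a^2+2ay)<n_2a^2y .
\]
Thus $ay>2n_1/n_2=2\bar\zeta$. \hfill$\Box$

\subsection{The optimal designs}

{\bf Proof of Theorem \ref{thm:min}:} For $m$ given support points, $\det J$ is proportional to the product of the masses. We may therefore assume that all masses equal $1$ and that $J$ is nonsingular. A group with one point has $C_i=0$ and $D_i\le G_i$. There are two possibilities for the remaining groups.

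If one group $j$ has three points, then $D_j\det C_j$ is the determinant of a design for a single curve. By the result of \citet{dette2010} it is at most $\sigma_j^{-6}\Delta(x_j^\star,y_j)^2=\sigma_j^{-2}\Lambda_jG_j\le\sigma_0^{-2}\Lambda G_j$.

Otherwise two groups $j$ and $l$ have two points each, with vectors $v=B_je+\Delta_j\tilde e$ and $v=B_le+\Delta_l\tilde e$. By \eqref{lagrange}, \eqref{signs} and \eqref{Dmax},
\[
D_jD_l\det C=\frac{(B_j\Delta_l-B_l\Delta_j)^2}{\sigma_j^4\sigma_l^4}
\le\frac{\max(B_j\Delta_l,\,B_l\Delta_j)^2}{\sigma_j^4\sigma_l^4}\le\sigma_0^{-2}\Lambda\,G_jG_l .
\]
In both cases $\det J$ is at most the right-hand side of \eqref{detmin}. For $\xi^\circ$ we have
\begin{equation}\label{Ccirc}
C=\frac{ee^T}{\sigma_0^2}+\frac{(\tau e+\tilde e)(\tau e+\tilde e)^T}{\sigma_k^2S},
\end{equation}
together with $D_k=S\Delta(x_k^\star,y_k)^2/\sigma_k^2$ and $D_i=G_i$ for $i\ne k$. This gives \eqref{detmin}. \hfill$\Box$

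\medskip
{\bf Proof of Lemma \ref{lem:T}:} In the Emax model $z(y)=1$ for $y\ge1$, so the assertion is clear in that range. It remains to consider $y<y'$ such that $g$ is increasing on $[0,y']$. On this interval $f=\phi(g)$ with $\phi(0)=0$. The formulas in Step 1 above show that $\phi$ is convex in the first two models. In the third it is concave, because $g=(1+f)\log(1+f)$. With $\Gamma=g(y)$ and $\gamma=g(x)/\Gamma$,
\[
T(y,N)=\sup_{0\le\gamma<1}\frac{1-\gamma}{1+\gamma}\,\big\|(1,\eta_\gamma(\Gamma))^T\big\|_N^2,\qquad
\eta_\gamma(\Gamma)=\frac{\phi(\gamma\Gamma)-\gamma\phi(\Gamma)}{1-\gamma}.
\]
The derivative $\eta_\gamma'(\Gamma)=\gamma\{\phi'(\gamma\Gamma)-\phi'(\Gamma)\}/(1-\gamma)$ does not change sign, and $\eta_\gamma(0)=0$. Hence $\eta_\gamma(g(y))$ lies between $0$ and $\eta_\gamma(g(y'))$. Convexity of the norm gives $T(y,N)\le\max\{N_{11},T(y',N)\}$. Finally, the choice $\gamma=0$ shows that $T(y',N)\ge N_{11}$. \hfill$\Box$

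\medskip
{\bf Proof of Theorem \ref{thm:iff}:} Statements (a) and (b) are equivalent by Theorem \ref{thm:min}. By \eqref{Ccirc}, the design $\xi^\circ$ has $C^{-1}=N^\circ$. We check \eqref{equiv} for each group.

For group $k$ we compare with the optimal design for the single curve $k$, as \citet{feller2017} do for two groups. That design has the same $c_k$ and $D_k$. Its matrix $C$ is \eqref{Ccirc} with $\sigma_k$ in place of $\sigma_0$, and so its inverse is at least $N^\circ$ in the Loewner ordering. Since \eqref{equiv} holds for that design, it holds for group $k$ under $\xi^\circ$.

For $i\ne k$ we have $c_i=F(z_i)/g(z_i)$ and $D_i=G_i$. Now $F(x)-g(x)F(z_i)/g(z_i)=v(x,z_i)/g(z_i)$. Hence, for every positive definite $N$,
\begin{equation}\label{Tequiv}
\Big\|F-g\,\frac{F(z_i)}{g(z_i)}\Big\|_N^2+\frac{g^2}{G_i}\le\sigma_i^2\ \text{ on }[0,y_i]
\quad\Longleftrightarrow\quad T(y_i,N)\le\sigma_i^2 .
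\end{equation}
With $N=N^\circ$ this shows that (b) and (c) are equivalent. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{cor:emax}:} The values of $\tau$ and $S$ follow from \eqref{emaxB} with $x_k^\star=1/(1+2t_k)$ and $y_k=1/t_k$. Again by \eqref{emaxB}, the ratio in \eqref{T} equals
\begin{equation}\label{Temax}
\frac{V(x)}{1+6x+x^2}\quad\text{if }y\ge1,\qquad
\frac{(y-x)V(xy)}{(1-xy)\{y(1+x)^2+x(1+y)^2\}}\quad\text{if }y<1 .
\end{equation}
For $N=N^\circ$ we have $V(\zeta)=\sigma_0^2(1-\tau\zeta)^2+\sigma_k^2S\zeta^2$, and the second expression gives \eqref{cond2}. For $y_i\ge1$, the function
\[
\frac{\sigma_i^2(1+6x+x^2)-V(x)}{x^2}=\frac{\sigma_i^2-\sigma_0^2}{x^2}+\frac{6\sigma_i^2+2\sigma_0^2\tau}{x}+\sigma_i^2-\sigma_0^2\tau^2-\sigma_k^2S
\]
is decreasing. It is therefore nonnegative on $(0,y_i]$ if and only if it is nonnegative at $x=1/t_i$, which is \eqref{cond1}. \hfill$\Box$

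\medskip
{\bf Proof of Theorem \ref{thm:all}:} Each $E_i$ is an infimum of affine functions of $N$, so $\Psi$ is concave. Identify $(a,\pi)$ with the probability measure $\rho$ that has weights $\pi$ and $1-\pi$ at $a$ and $y_i$, and let $\bar c=\int(F/g)\,d\rho$. Then
\[
\psi_i(\rho;N)=\int\big\{\sigma_i^2/g^2-\|F/g-\bar c\|_N^2\big\}\,d\rho .
\]
Hence, for all $c\in\R^2$ and $D>0$,
\begin{equation}\label{ident}
\psi_i(\rho;N)=\frac1D+\|\bar c-c\|_N^2+\int\frac{\sigma_i^2-\|F-gc\|_N^2-g^2/D}{g^2}\,d\rho .
\end{equation}

Let $\omega_i$, $c_i$, $D_i$ and $C$ belong to $\xi^\star$, and put $N^\star=C^{-1}$. By Theorem \ref{thm:supp}, $N^\star\in\mathcal N$, and the measure $d\rho_i=g^2d\omega_i/(\sigma_i^2D_i)$ is of the above form. Apply \eqref{ident} with $(N,c,D)=(N^\star,c_i,D_i)$. By \eqref{equiv}, $\psi_i(\rho;N^\star)\ge1/D_i$. Equality holds exactly when $\rho$ is carried by the active contact points and $\bar c=c_i$. There are at most two such points and $f/g$ is injective, so this means $\rho=\rho_i$. Thus $\rho_i$ is the unique minimizing measure, $E_i(N^\star)=1/D_i$, and $\Psi(N^\star)=-\log\det J(\xi^\star)$.

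Now let $N\in\mathcal N$ with $\Psi(N)>-\infty$. The definitions give
\[
D_i\psi_i(\rho_i;N)=\omega_i((0,y_i])-\sigma_i^{-2}\int_{(0,y_i]}\|F-gc_i\|_N^2\,d\omega_i .
\]
Placebo contributes $p_0N_{11}/\sigma_0^2=p_0$ to $\tr(NC)$. Summing over the groups, we obtain
\[
\tr(NC)+\sum_iD_iE_i(N)\le\tr(NC)+\sum_iD_i\psi_i(\rho_i;N)=m .
\]
Apply the arithmetic-geometric mean inequality to the two eigenvalues of $C^{1/2}NC^{1/2}$ and the $M$ numbers $D_iE_i(N)$. It yields $\Psi(N)+\log\det J(\xi^\star)\le0$. Equality requires both eigenvalues to equal $1$. Hence $N^\star$ is the unique maximizer.

For any $N\in\mathcal N$, \eqref{Tequiv} and \eqref{ident} with $c=F(z_i)/g(z_i)$ and $D=G_i$ show that
\begin{equation}\label{Esingle}
T(y_i,N)\le\sigma_i^2\quad\Longrightarrow\quad E_i(N)=\psi_i(z_i,1;N)=1/G_i .
\end{equation}
So if $T(y_i,N^\star)\le\sigma_i^2$, the minimizer $\rho_i$ is the point mass at $z_i$, which proves (1). Conversely, a group with a single active dose satisfies $T(y_i,N^\star)\le\sigma_i^2$ by \eqref{equiv} and \eqref{Tequiv}. In case (2) the group therefore has two active doses, and their masses follow from $d\omega_i=\sigma_i^2D_ig^{-2}d\rho_i$ on $(0,y_i]$. Statement (3) is part of Theorem \ref{thm:supp}. \hfill$\Box$

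\subsection{The efficiency bounds}

We compare every group with a mixture of a few extreme configurations. The following lemma provides the mixing weights.

\begin{lemma}\label{lem:mix}
Let $0<a<y$ and $z=z(y)$, and put
\[
\gamma_1=\frac{g(a)}{g(z)},\qquad\gamma_2=\frac{g(y)}{g(z)},\qquad
\beta=\frac{B(a,y)}{g(z)},\qquad\alpha=\frac{\Delta(a,y)}{\Delta(x^\star(y),y)} .
\]
There are $\lambda\in(0,1)$ and $\eta_1,\eta_2\ge0$ such that
\[
\lambda\le2-\gamma_1^2-\gamma_2^2,\qquad\beta=\lambda\eta_1,\qquad
\alpha\le\lambda\eta_1+(1-\lambda)\eta_2,\qquad\lambda\eta_1^2+(1-\lambda)\eta_2^2\le1 .
\]
\end{lemma}

{\bf Proof:} By \eqref{Dmax}, $\alpha\le1$. In the linear-in-log and the exponential model $\gamma_2=1$ and $\beta=1-\gamma_1$, so we can take $\lambda=\beta$ and $\eta_1=\eta_2=1$.

In the Emax model let $u=f(a)$, $U=f(y)$ and $\eps=1-u/U\in(0,1)$. By \eqref{emaxB},
\[
\beta=\eps(1-u)\gamma_2\le\eps,\qquad\alpha=4\eps(1-\eps).
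\]
We choose $\lambda=\min(1,2\eps)\,\beta$. If $\eps\ge\frac12$, take $\eta_1=\eta_2=1$. If $\eps<\frac12$, take $\eta_1=1/(2\eps)$ and $\eta_2=(\alpha-\beta)/(1-\lambda)>0$. Then
\[
\lambda\eta_1^2+(1-\lambda)\eta_2^2=\frac{\beta}{2\eps}+\frac{(\alpha-\beta)^2}{1-2\eps\beta}.
\]
For fixed $\eps$ this is a convex function of $\beta\in[0,\eps]$. Its values at the two endpoints are
\[
\alpha^2\le1\qquad\text{and}\qquad1-\frac{(1-2\eps)^2(1+4\eps-8\eps^2)}{2(1-2\eps^2)}\le1 .
\]
It remains to show that $L:=2-\gamma_1^2-\gamma_2^2\ge\min(1,2\eps)\beta$.

Suppose that $y\le1$. Then $\gamma_2=1$, $\gamma_1\ge1-\eps$ and $1-\gamma_1=(1-ay)\beta$. From $u\le(1-\eps)/2$ we get $ay\le a\le(1-\eps)/(1+\eps)$. Therefore
\[
L/\beta=(1+\gamma_1)(1-ay)\ge\frac{2\eps(2-\eps)}{1+\eps}\ge\min(1,2\eps).
\]

Suppose that $y>1$. Put $X=1-2u$ and $Z=2U-1$, so that $0<Z<1$ and $-Z<X<1$. Then
\[
L=X^2(2-X^2)+Z^2(2-Z^2),\qquad\beta=\tfrac12(1+X)(1-Z)(X+Z),\qquad\eps=\frac{X+Z}{1+Z}.
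\]
\begin{itemize}
\item If $X\le0$, then $2\eps\beta\le Z^2\le L$.
\item If $0<X\le\frac12$, we expand
\begin{align*}
(1+Z)(L-2\eps\beta)={}&X^2(1-X-X^2)-X(2-X-X^2+X^3)Z+(1+X+2X^2)Z^2\\
&+Z^3(3+X-Z-Z^2).
\end{align*}
The second line is positive. The first line is a quadratic in $Z$ with positive leading coefficient and discriminant
\[
-X^3\{4+3X-18X^2-7X^3+X^4(2-X)\}.
\]
The cubic $4+3X-18X^2-7X^3$ is concave on $[0,\frac12]$, with values $4$ and $\frac18$ at the endpoints. So the discriminant is negative, and $L\ge2\eps\beta$.
\item If $X>\frac12$, then
\begin{align*}
\beta&=\tfrac12(1+X)\{X+Z(1-X-Z)\}\le\tfrac12X(1+X)+\tfrac18(1-X),\\
L&\ge X^2(2-X^2)=\tfrac12X(1+X)+\tfrac12X(1-X)(2X^2+2X-1).
\end{align*}
Since $X(2X^2+2X-1)\ge\frac14$, we obtain $L\ge\beta$. \hfill$\Box$
\end{itemize}

\medskip
{\bf Proof of Theorem \ref{thm:eff}:} Consider a design $\xi$ with placebo mass $p_0$ in a group of smallest variance and masses $p_i,q_i$ at doses $a_i<y_i$ and $y_i$ in group $i$. Let $\gamma_{i1},\gamma_{i2},\beta_i,\alpha_i$ be the quantities of Lemma \ref{lem:mix} for $(a_i,y_i)$, and put
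\[
\delta_i=p_i\gamma_{i1}^2+q_i\gamma_{i2}^2,\qquad
w_i=\Big(\frac{\sigma_0}{\sigma_i}\,\beta_i,\ \sqrt{\Lambda_i/\Lambda}\;\alpha_i\Big)^T\in[0,\beta_i]\times[0,\alpha_i].
\]
Then $D_i=G_i\delta_i$. Express $C$ in the basis $(e,\tilde e)$ and multiply the two coordinates by $\sigma_0$ and $\Lambda^{-1/2}$. By \eqref{lagrange} and \eqref{detmin},
\begin{equation}\label{ratio}
\frac{\det J(\xi)}{\det J(\xi^\circ)}=\Big(\prod_{i=1}^M\delta_i\Big)\det\Big(p_0ee^T+\sum_{i=1}^M\frac{p_iq_i}{\delta_i}\,w_iw_i^T\Big).
\end{equation}
A group with the single active dose $z_i$ of mass $1$ is included by setting $p_i=\delta_i=1$, $q_i=0$ and $w_i=(0,1)^T$. By Theorem \ref{thm:supp}, formula \eqref{ratio} then applies to $\xi^\star$.

{\bf (1)} Take $\xi=\xi^\star$. We keep the masses fixed and regard the right-hand side of \eqref{ratio} as a function of the pairs $(\delta_i,w_i)$. We call such a pair
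\begin{itemize}
\item of the \emph{first kind} if $\delta_i=p_i+q_i$ and $w_i=(0,1)^T$;
\item of the \emph{second kind} if $p_iq_i>0$, $\delta_i\in\{p_i,q_i\}$ and $w_i$ is $(1,0)^T$, $(1,1)^T$ or $(0,1)^T$.
\end{itemize}
Groups with one active dose are of the first kind. We show that the pair of any other group can be replaced by a pair of one of the two kinds without decreasing \eqref{ratio}.

Drop the index of this group. As a function of its pair, \eqref{ratio} has the form $A\delta+Q(w)$, where $A\ge0$ and $Q$ is a nonnegative definite quadratic form. By Lemma \ref{lem:mix} we can write $w=\lambda\eta_1w'+(1-\lambda)\eta_2w''$ with $w'\in[0,1]^2$ and $w''\in\{0\}\times[0,1]$. The triangle inequality for $Q^{1/2}$ and the Cauchy--Schwarz inequality give
\[
Q(w)\le\lambda Q(w')+(1-\lambda)Q(w'')\le\lambda Q(\hat w)+(1-\lambda)Q\big((0,1)^T\big),
\]
where $\hat w$ is a nonzero vertex of $[0,1]^2$ at which the convex function $Q$ is maximal. Next write $\lambda=\lambda_1+\lambda_2$ with $0\le\lambda_j\le1-\gamma_j^2$. Then
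\[
\delta\le(1-\lambda_1)p+(1-\lambda_2)q=(1-\lambda)(p+q)+\lambda_1q+\lambda_2p .
\]
Thus $A\delta+Q(w)$ is at most a convex combination of its values at the pairs $(p+q,(0,1)^T)$, $(q,\hat w)$ and $(p,\hat w)$. One of these is the required replacement.

Carry out the replacement for one group after another, and let $\kappa_i=p_iq_i/\delta_i$. For the first kind $\kappa_i\le\delta_i/4$, and for the second kind $\kappa_i+\delta_i=p_i+q_i$. Let $H_{10}$, $H_{11}$ and $H$ be the sums of the $\kappa_i$ over the groups of the second kind with $w_i=(1,0)^T$, $(1,1)^T$ and $(0,1)^T$, respectively. With $\delta_0=p_0+H_{10}+H_{11}$ we have
\begin{equation}\label{budget}
\delta_0+\delta_1+\dots+\delta_M+H=m .
\end{equation}
Let $\mathcal L$ consist of the groups of the first kind, together with the index $0$ if $H_{11}>0$. Each of $H_{11}>0$ and $H>0$ requires its own group of the second kind. Hence $|\mathcal L|\le M$, and $|\mathcal L|\le M-1$ if $H>0$. The determinant in \eqref{ratio} now equals
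\[
(p_0+H_{10})H_{11}+\delta_0\Big(H+\sum_{\text{first kind}}\kappa_i\Big)\le\delta_0\Big(H+\frac14\sum_{i\in\mathcal L}\delta_i\Big),
\]
and so
\[
R\le\Big(H+\frac14\sum_{i\in\mathcal L}\delta_i\Big)\prod_{i=0}^M\delta_i .
\]
For $0<\nu<4$, multiply the first factor by $\nu$ and each further factor $\delta_i$ with $i\in\mathcal L$ by $1-\nu/4$. By \eqref{budget}, the resulting $m$ factors have the sum $m+(\nu-1)H$. If $H=0$ or $\nu\le1$, their product is therefore at most $1$, that is,
\[
R\le\nu^{-1}(1-\nu/4)^{-|\mathcal L|}.
\]
If $H=0$ or $M\ge3$, the choice $\nu=4/(M+1)$ gives $R\le R_M$. If $H>0$ and $M=2$, the choice $\nu=1$ gives $R\le\frac43<\frac{27}{16}=R_2$.

Finally, $\log R_M$ is a concave function of the real variable $M>0$, so the upper level sets of $(\log R_M)/(M+2)$ are intervals. For $M=4,5,6$ this ratio equals $0.1860$, $0.1882$ and $0.1856$, to four decimals. Its maximum over the integers is thus attained at $M=5$.

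{\bf (2)} Let all groups have the same variance and the same range $[0,y]$. Use $p_0=1$ and, in every group, masses $p$ and $q$ at $a$ and $y$, where $p+q=1+1/M$. By \eqref{ratio},
\begin{equation}\label{lower}
R\ge Mpq\,\alpha^2\,(p\gamma_1^2+q\gamma_2^2)^{M-1}.
\end{equation}
In the linear-in-log model take $p=q$ and $a=x^\star(y)$, so that $\alpha=\gamma_2=1$. As $y\to\infty$ we have $x^\star(y)\to\infty$ and $\gamma_1\to1$. The right-hand side of \eqref{lower} then tends to $\frac M4(1+1/M)^{M+1}=R_M$.

{\bf (3)} A common factor in the variances does not change $R$, so we assume $\sigma_0=1$. For $c\in\{0,1\}$ define $N\in\mathcal N$ by
\[
V(\zeta)=(1-c\zeta)^2+\zeta^2/(8\Lambda).
\]
Then $\det N=1/(8\Lambda)$. It suffices to choose $c$ such that $T(y_i,N)\le\sigma_i^2$ for all $i$. Indeed, Theorem \ref{thm:all}, \eqref{Esingle} and \eqref{detmin} then give
\[
\det J(\xi^\star)\le\exp\{-\Psi(N)\}=8\Lambda\prod_iG_i=8\det J(\xi^\circ).
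\]

If $\Lambda\ge\frac18$, take $c=0$. Then $V(x)\le1+x^2$, so $T(y,N)\le1$ for $y\ge1$ by \eqref{Temax}. By Lemma \ref{lem:T} the same holds for all $y$.

If $\Lambda<\frac18$, take $c=1$. Fix a group, write $y=y_i$ and $U=f(y)$, and recall that $\sigma_i\ge1$ and $\Lambda\ge\Lambda_i$. For $U\ge\frac12$ the latter means $\sigma_i^2\Lambda\ge U^6$.
\begin{itemize}
\item Let $U<\frac12$, that is, $y<1$. For $0<a<y$, in the notation of Lemma \ref{lem:mix} and its proof, $\gamma_1\ge1-\eps$ and $1-\gamma_1=\eps\{1-u/(1-U)\}\ge\eps^2$. Hence $\alpha^2/8=2\eps^2(1-\eps)^2\le2\gamma_1(1-\gamma_1)$. By \eqref{emaxB},
\[
\frac{\|v(a,y)\|_N^2}{\sigma_i^2g(y)^2}\le(1-\gamma_1)^2+\frac{\alpha^2}8\le1-\gamma_1^2 .
\]
\item Let $\frac12\le U\le\frac45$. The function $U^5(1-U)$ increases on this interval, so it is at least $\frac1{64}$. This means $y\le64U^6$. For $0\le x\le y$ we obtain
\[
V(x)/\sigma_i^2\le(1-x)^2+x^2/(8U^6)\le(1-x)^2+8x=1+6x+x^2 .
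\]
\item Let $U>\frac45$. Then $U^6>\frac14$, and $8\Lambda<1$ gives
\[
V(x)/\sigma_i^2\le\{(1-x)^2+x^2\}/(8U^6)\le1+x^2 .
\]
\end{itemize}
By \eqref{T} and \eqref{Temax}, $T(y_i,N)\le\sigma_i^2$ in all three cases. This proves $R\le8$.

For the lower bound use \eqref{lower} with $y=1$, where $\gamma_2=1$ and $\gamma_1=1-\eps^2$. Fix $\eps\in(0,1)$ and take $p=1/\{M(1-\gamma_1^2)\}$, which is admissible for large $M$. Then $p\gamma_1^2+q=1$, and
\[
R\ge\frac{q\,\alpha^2}{1-\gamma_1^2}=q\,\frac{16(1-\eps)^2}{2-\eps^2}.
\]
Here $q\to1$ as $M\to\infty$, and the last fraction tends to $8$ as $\eps\to0$. \hfill$\Box$

\end{document}
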